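# The action of SL₂ on abelian varieties with integral coefficients

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $A$ be an abelian variety of dimension $g\ge1$ over an algebraically closed field, with a polarization $\theta$ of degree $d=\theta^g/g!$. Beauville [B], following Künnemann [K] and Polishchuk [P1], constructed a morphism $\varphi$ from the algebraic group $\mathbf{SL}_2$ to the group of invertible self-correspondences of $A$. It is defined over $\mathbf Q$, so it ignores torsion and divisibility in the Chow group. We show that the denominators it needs are governed by a single 1-cycle,
$$c=\frac{\theta^{g-1}}{d\,(g-1)!}\ .$$
Let $\Lambda$ be a subring of $\mathbf Q$. By a *lift* we mean a morphism of groups over $\Lambda$ with values in the correspondences with coefficients in $\Lambda$, modulo rational equivalence. Our main result (Theorem 4.3) has two parts:

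- *$\varphi$ lifts if and only if $c$ comes from a cycle with coefficients in $\Lambda$;*
- *some conjugate of $\varphi$, equal to $\varphi$ in cohomology, lifts if and only if $c$ is numerically equivalent to such a cycle.*

Thus $\varphi$ always lifts over $\mathbf Z[1/d(g-1)!]$, and *the group scheme $\mathbf{SL}_2$ over $\mathbf Z$ acts on the integral Chow group of every Jacobian*, torsion included. The conjugation cannot be avoided: for a very general complex Jacobian of dimension $\ge3$, no odd multiple of $c$ is integral (Theorem 6.1). In particular its Fourier transform does not preserve integral cycles modulo torsion, which answers a question of Moonen and Polishchuk [MP1, §3].

The closest earlier result is due to Hasan, Hassan, Lin, Manivel, McBeath and Moonen [HM]. They construct the $\mathfrak{sl}_2$-action after inverting $d\,(2g+1)!$, and also treat abelian schemes, which we do not. For principal polarizations, Beckmann and de Gaay Fortman [BG] showed that the integrality of $c$ implies that of the Fourier kernel, in cohomology or modulo torsion. Moonen and Polishchuk [MP1] constructed a Fourier transform for hyperelliptic Jacobians whose identities hold up to $2$-power torsion, and Kahn [Ka] constructed one on étale Chow groups, up to $2$-torsion and away from the characteristic. We do not claim that our lift of the Fourier transform exchanges the two products; by [MP1, Theorem 3.11] this is impossible over $\mathbf Z$, even for elliptic curves.

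Our method rests on the divided powers of [MP1] and on symmetric powers of curves. The latter were used in [MP2] to grade the integral Chow group of a Jacobian, and they carry a different integral $\mathfrak{sl}_2$-action, found by Polishchuk [P2]. The link between the class $c$ and direct factors of Jacobians is taken from Voisin [V].

Section 1 sets up an exponential for correspondences. In section 2 we use it to write the motive of a direct factor of a Jacobian as a symmetric algebra. In section 3 we prove the commutation relation of $\mathbf{SL}_2$ on this algebra; to control torsion, we derive it from an identity between cycles rather than classes. The main theorem is proved in section 4, and section 5 gives Lefschetz type consequences. Section 6 deals with very general Jacobians.

## 1. Correspondences and divided powers

**(1.1)** We fix an algebraically closed field $k$ and a subring $\Lambda\subset\mathbf Q$. Varieties are smooth and projective, not necessarily connected. Unless otherwise stated, *cycles and Chow groups have coefficients in $\Lambda$*. We put $CH(X)_{\mathbf Q}=CH(X)\otimes\mathbf Q$.

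Correspondences are composed as in [F, ch. 16], and ${}^t\alpha$ is the transpose of $\alpha$. A morphism $f$ is often identified with its graph $\Gamma_f$. A motive is a variety with an idempotent correspondence. By Manin's principle, a morphism of motives is zero (resp. invertible) if it is so on $CH(T\times -)$ for all $T$.

A cycle on $X\times Y$ is *finite* if each of its components is finite and surjective over a component of $X$. Finite correspondences can be composed as cycles, compatibly with the composition of classes [MVW, Lecture 1]. A finite correspondence $\alpha$ assigns a $0$-cycle $\alpha(x)$ to each point $x\in X(k)$, and is determined by these $0$-cycles. Identities between finite correspondences can therefore be checked on points.

**(1.2)** For a curve $C$, let $S_C=\coprod_n C^{(n)}$ be the monoid of effective divisors, with unit $\emptyset$. Let $q_n:C^n\to C^{(n)}$ be the quotient map, and $q=q_2$. Let $G$ be a product of such monoids and of abelian varieties, with addition $\mu$ and Pontryagin product $*$. We use the following result [MP1, §1, Theorem 1.6]:

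*If $z$ is a $1$-cycle on $G$ with integer coefficients, the cycle $\gamma_n(z)=z^{*n}/n!$ has integer coefficients, and its rational equivalence class depends only on that of $z$.*

We put $\exp z=\sum_n\gamma_n(z)$. We have $\gamma_n(hz)=h^n\gamma_n(z)$ and $\exp(z+z')=\exp z*\exp z'$. These formulas extend $\gamma_n$ to coefficients in $\Lambda$, or in a ring of polynomials or power series over $\Lambda$.

**(1.3)** Let $\alpha\in CH_1(C\times G)$. We view it as a $1$-cycle on the monoid $S_C\times G$. Then $\alpha^{(n)}:=\gamma_n(\alpha)$ is a correspondence from $C^{(n)}$ to $G$, and $\exp\alpha$ is a correspondence from $S_C$ to $G$. For $\alpha\in CH_1(C\times C)$ we have ${}^t(\exp\alpha)=\exp({}^t\alpha)$.

**Lemma 1.4.–** *Let $\alpha\in CH_1(C\times G)$.*

a) *$\exp\Delta_C$ is the identity of $S_C$. We have $\exp\alpha\circ\mu=\mu\circ(\exp\alpha\times\exp\alpha)$, and $f\circ\exp\alpha=\exp(f\circ\alpha)$ for any homomorphism $f:G\to G'$.*

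b) *If $C'$ is a curve and $\beta\in CH_1(C'\times S_C)$, then $\exp\alpha\circ\exp\beta=\exp(\exp\alpha\circ\beta)$.*

c) *For $z\in CH_1(S_C)$ we have $(\exp\alpha)_*\gamma_n(z)=\gamma_n((\exp\alpha)_*z)$.*

*Proof:* We can represent $\alpha$ and $\beta$ by finite cycles. Indeed a component $\{x\}\times Z$ is the image of a divisor on the surface $C\times\tilde Z$, where $\tilde Z$ is the normalization, and this divisor is equivalent to a difference of irreducible very ample curves.

The formula $n!\,\alpha^{(n)}=\mu\circ\alpha^{\times n}\circ{}^tq_n$ then shows that $\alpha^{(n)}$ is finite and sends the divisor $x_1+\dots+x_n$ to $\alpha(x_1)*\dots*\alpha(x_n)$. So on points, $\exp\alpha$ is the ring homomorphism $\Lambda[S_C(k)]\to\Lambda[G(k)]$ extending $\alpha$. This gives a) and b).

For c), write $z=\beta_*[C']$ for suitable $C'$ and $\beta$. Then $\gamma_n(z)=\beta^{(n)}_*[C'^{(n)}]$, and we apply b). ∎

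**(1.5)** Let $C=\coprod C_j$, with a base point $o_j$ on each component, and let $J=\prod J_j$ be its Jacobian. Let $\sigma:S_C\to J$ be the Abel–Jacobi homomorphism, with $\sigma(o_j)=0$. Put
$$\varepsilon=\sum\varepsilon_j,\qquad \varepsilon_j=\Delta_{C_j}-C_j\times o_j-o_j\times C_j .$$
We identify the ring $\varepsilon\circ CH_1(C\times C)\circ\varepsilon$ with the torsion-free ring $\mathrm{End}(J)\otimes\Lambda$, as usual. Transposition becomes the Rosati involution $\dagger$, and the intersection number with the diagonal becomes $-\mathrm{Tr}$, the trace being taken on the Tate module.

If $A$ is an abelian variety, a class $\alpha\in CH_1(C\times A)$ induces an element $\mathrm{alb}\,\alpha$ of $\mathrm{Hom}(J,A)\otimes\Lambda$. If $\alpha\circ\varepsilon=\alpha$, this element determines the cohomology class of $\alpha$.

The map $q^*:CH_1(C^{(2)})\to CH_1(C\times C)$ is injective. Indeed, suppose that $q^*L$ is trivial for a line bundle $L$. On $C_j\times C_j$ the involution multiplies a trivializing section by a constant. This constant is $1$, as one sees along the diagonal, so the section descends. The other components of $C^{(2)}$ are the $C_i\times C_j$, for which the assertion is clear.

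## 2. The motive of a factor of a Jacobian

If $e\in\mathrm{End}(J)\otimes\Lambda$ is an idempotent, so is $e^{(n)}$ by Lemma 1.4. We denote by $S^n(e)$ the motive $(C^{(n)},e^{(n)})$. The following proposition is a variant of the results of [MP2]; we prove it in the form we need.

**Proposition 2.1.–** *The motive $S^n(\varepsilon)$ is zero for $n$ large, and $\Sigma=\sigma\circ\exp\varepsilon:\bigoplus_nS^n(\varepsilon)\to J$ is an isomorphism.*

*Proof:* Taking products, we may assume that $C$ is connected, with base point $o$. We may also assume that its genus is positive, since otherwise $\varepsilon=0$. Let $N$ be at least twice the genus, and let $i:C^{(N-1)}\to C^{(N)}$ be the addition of $o$.

Then $C^{(N)}$ is a projective bundle over $J$, and $C^{(N-1)}$ is a hyperplane subbundle. By the projective bundle formula, $(\sigma_*,i^*)$ is an isomorphism from $CH(T\times C^{(N)})$ onto $CH(T\times J)\oplus CH(T\times C^{(N-1)})$.

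Put $\kappa=\Delta_C-o\times C$. Its transpose is the finite correspondence $x\mapsto[x]-[o]$. Checking on points, we see that ${}^t\kappa^{(N)}\circ i=0$ and that $1-{}^t\kappa^{(N)}$ is supported on $C^{(N)}\times i(C^{(N-1)})$. Transposing, we get that $i^*\circ\kappa^{(N)}=0$ and that $1-\kappa^{(N)}$ factors through $i^*$. So $\kappa^{(N)}$ is a projector onto $\ker i^*$, and $\sigma$ induces an isomorphism $(C^{(N)},\kappa^{(N)})\to J$.

Let $h:\coprod_{n\le N}C^{(n)}\to C^{(N)}$ be the map $D\mapsto D+(N-\deg D)\,o$. Put $\beta=\varepsilon+C\times\{\emptyset\}\in CH_1(C\times S_C)$. Represent $\varepsilon$ by a finite cycle. On points we find
$$h\circ\beta^{(N)}=\kappa^{(N)},\qquad \beta^{(N)}\circ h\circ\varepsilon^{(n)}=\beta(o)^{*(N-n)}*(\beta\circ\varepsilon)^{(n)} .$$
Modulo rational equivalence we have $\beta(o)=[\emptyset]$ and $\beta\circ\varepsilon=\varepsilon$, so the second expression equals $\varepsilon^{(n)}$. Moreover $\exp\varepsilon\circ\beta^{(N)}=\beta^{(N)}$ by Lemma 1.4 b).

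Hence $h$ and $\beta^{(N)}$ are inverse isomorphisms between $\bigoplus_{n\le N}S^n(\varepsilon)$ and $(C^{(N)},\kappa^{(N)})$. Since $\sigma\circ h=\sigma$, the map $\bigoplus_{n\le N}S^n(\varepsilon)\to J$ is an isomorphism. This holds for all large $N$, which gives the result. ∎

We call an endomorphism of $\bigoplus S^n(e)$ *triangular* if it maps each $S^n(e)$ to $\bigoplus_{n'\ge n}S^{n'}(e)$.

**Lemma 2.2.–** *Let $\alpha\in CH_1(C\times J)$ with $\alpha\circ\varepsilon=\alpha$. Then $\Sigma^{-1}\circ\exp\alpha$ is triangular, with diagonal terms $(\mathrm{alb}\,\alpha)^{(n)}$. In particular, for $w\in\mathrm{End}(J)$, the map $\Sigma^{-1}\circ\Gamma_w\circ\Sigma$ is triangular with diagonal terms $w^{(n)}$.*

*Proof:* Put $\beta=\Sigma^{-1}\circ\alpha=\sum\beta_n$, with $\beta_n\in CH_1(C\times C^{(n)})$. By Lemma 1.4, $\Sigma^{-1}\circ\exp\alpha=\exp\beta$. Since $\beta\circ\varepsilon=\beta$ we have $\beta_0=0$. So $\exp\beta$ is triangular, with diagonal terms $\beta_1^{(n)}$.

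The correspondence $\sigma\circ\varepsilon^{(n)}$ sends a point to a Pontryagin product of $n$ zero-cycles of degree $0$. For $n\ge2$ the sum in $J$ of such a product is $0$. Hence $\mathrm{alb}\,\alpha=\beta_1$. ∎

**Proposition 2.3.–** *Let $A$ be an abelian variety. Let $u\in\mathrm{Hom}(J,A)$ and $v\in\mathrm{Hom}(A,J)\otimes\Lambda$ satisfy $uv=1$, and put $e=vu$. Let $\iota\in CH_1(C\times A)$ satisfy $\iota\circ e=\iota$ and $\mathrm{alb}\,\iota=u$. Then $\exp\iota:\bigoplus_nS^n(e)\to A$ is an isomorphism.*

*Proof:* Choose a positive integer $m$, invertible in $\Lambda$, such that $v'=mv$ is a homomorphism. Put $\rho=\exp e\circ\Sigma^{-1}\circ\Gamma_{v'}$. By Lemma 2.2, $\rho\circ\exp\iota$ is a triangular endomorphism of $\bigoplus S^n(e)$ with diagonal terms $m^n$, so it is invertible. It remains to prove that $\rho$ is injective on $CH(T\times A)$.

Suppose $\rho_*z=0$, and put $y=\Sigma^{-1}_*v'_*z$. If $y\ne0$, let $y_n$ be its first nonzero component. We have $e^{(n)}y_n=0$. Since $(me)v'=mv'$, the endomorphisms $me$ and $m$ of $J$ have the same effect on $v'_*z$. Lemma 2.2 then gives $m^ne^{(n)}y_n=m^ny_n$, a contradiction. Thus $v'_*z=0$, and $m_*z=u_*v'_*z=0$.

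Finally we show that $m_*$ is injective. On $J$ this follows from Lemma 2.2. If $x\in A(k)$ is killed by $m$, write $x=mx'$ and put $x''=v'(x')$. Then $u(x'')=x$ and $m^2x''=0$. Hence $[x'']=[0]$ in $CH_0(J)$, and $[x]=[0]$ in $CH_0(A)$. So $m^*[0]=m^{2g}[0]$ on $A$. Pulling back by the difference map $A\times A\to A$ gives ${}^t\Gamma_m\circ\Gamma_m=m^{2g}\Delta_A$. ∎

## 3. The commutation relation

**(3.1)** Let $(A,\theta)$ and $c\in CH_1(A)_{\mathbf Q}$ be as in the introduction. We represent the polarization by a symmetric divisor $\Theta$, whose class we also denote by $\theta$. As in [B], we put $\wp=p_1^*\theta+p_2^*\theta-\mu^*\theta$; its restriction to $\{x\}\times A$ is $\Theta_x-\Theta$, where $\Theta_x=\Theta+x$.

In this section *we assume that $c$ is numerically equivalent to a cycle* $z=\sum n_j\,f_{j*}[C_j]$, with $n_j\in\Lambda$ and $f_j:C_j\to A$. We use the notation of (1.5) for $C=\coprod C_j$.

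Let $f:C\to A$ be given by the maps $f_j-f_j(o_j)$, and let $u:J\to A$ be the induced homomorphism. Its adjoint $u^\dagger:A\to J$ is $x\mapsto f^*\mathcal O(\Theta_x-\Theta)$. Let $\nu\in\mathrm{End}(J)\otimes\Lambda$ be equal to $n_j$ on $J_j$. Then
$$u\nu u^\dagger=1. \tag{3.1.a}$$

This is classical. A divisor $D$ on $A$ defines a symmetric element $s_D$ of $\mathrm{End}(A)\otimes\mathbf Q$, and $2(c\cdot D)=\mathrm{Tr}(s_D)$ by [Md, §21]. The same formula on each $J_j$ gives $2(z\cdot D)=\mathrm{Tr}(u\nu u^\dagger s_D)$. The $s_D$ span the symmetric elements, on which the trace form is nondegenerate, so (3.1.a) follows.

**(3.2)** In $\mathrm{End}(J)\otimes\Lambda$ put
$$e=\nu u^\dagger u,\qquad \tilde a=\nu u^\dagger u\nu,\qquad \tilde b=-u^\dagger u .$$
Then $\tilde a$ and $\tilde b$ are symmetric, and (3.1.a) gives
$$e^2=e,\quad ue=u,\quad \tilde a\tilde b=-e,\quad e\tilde a=\tilde a,\quad \tilde be=\tilde b,\quad \mathrm{Tr}(e)=2g. \tag{3.2.a}$$

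As a class on $C\times C$ we have $\tilde b=-(f\times f)^*\wp$. Therefore $\tilde b=q^*b$, where
$$b=(u\sigma)^*\theta-(f^*\theta)*[C]\in CH_1(C^{(2)}).$$
Applying this to an integral multiple of $u\nu$ in place of $u$, we find $a\in CH_1(C^{(2)})$ with $q^*a=\tilde a$.

**(3.3)** Let $E(x)=\sum E_ix^i$ be the self-correspondence of $S_C$ given by the Pontryagin product with $\exp(xa)$. Let $F(y)=\sum F_jy^j$ be the *transpose* of the Pontryagin product with $\exp(yb)$. We have $E(x+x')=E(x)\circ E(x')$, and similarly for $F$.

The next statement is an integral form of Wick's formula.

**Proposition 3.4.–** *We have, as formal series of correspondences on $S_C$,*
$$F(y)\circ E(x)=(1+xy)^g\;E\Big(\frac{x}{1+xy}\Big)\circ\exp\Big(\Delta_C-\frac{xy}{1+xy}\,e\Big)\circ F\Big(\frac{y}{1+xy}\Big).$$

*Proof:* Represent $a$ and $b$ by combinations of general very ample curves. The cycles $\tilde a=q^*a$ and $\tilde b=q^*b$ are then finite over both factors, and $E_i$, $F_j$ are now specific cycles. We consider the component of $F_j\circ E_i$ which goes from $C^{(m)}$ to $C^{(n)}$ through $C^{(N)}$, where $N=m+2i=n+2j$. It has dimension $N-i-j$.

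Let $I$ be a set of $i$ disjoint pairs in $\{1,\dots,N\}$. Denote by $\tilde a_I$ the product of the pull-backs of $\tilde a$ under the corresponding projections $C^N\to C^2$, and by $r_I:C^N\to C^{(m)}$ the sum of the remaining coordinates. Define $\tilde b_K$ and $r_K$ in the same way for a set $K$ of $j$ disjoint pairs. There are $N!/(m!\,i!\,2^i)$ sets $I$, and $q_*\tilde a=2a$. Hence, as cycles with rational coefficients,
$$E_i=\frac1{N!}\sum_I(r_I,q_N)_*\tilde a_I,\qquad F_j=\frac1{N!}\sum_K(q_N,r_K)_*\tilde b_K. \tag{3.4.a}$$

The graph with vertices $1,\dots,N$ and edges $I\sqcup K$ is a disjoint union of $N-i-j$ paths (possibly reduced to a vertex) and of some loops. The intersection of the supports of $\tilde a_I$ and $\tilde b_K$ is the product of one factor for each component of this graph. The factor of a path has dimension $\le1$. The factor of a loop is contracted by $(r_I,r_K)$.

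So the set-theoretic composite $W$ of the supports of $E_i$ and $F_j$ has dimension $\le N-i-j$. The refined intersection product [F, 8.1] defines $F_j\circ E_i$ as an element of $CH_{N-i-j}(W)$. This is a free $\Lambda$-module: *the composite is a well-defined cycle, and we may compute it with rational coefficients.* Since ${}^tq_N\circ q_N$ is the sum of all the permutations, the projection formula gives
$$F_j\circ E_i=\frac1{N!}\sum_{I,K}(r_I,r_K)_*(\tilde a_I\cdot\tilde b_K).$$

Each term is the Pontryagin product, in $S_C\times S_C$, of the contributions of the components of the graph. By the exponential formula for labelled graphs, $F(y)\circ E(x)$ is the exponential of the part of this sum coming from connected graphs. These are of four kinds.

- *Paths with $2l+1$ vertices*, $l\ge0$. There are $(2l+1)!$ of them. They contribute the cycle $(xy)^l(\tilde a\tilde b)^l$ on $C\times C$, where $(\tilde a\tilde b)^0=\Delta_C$.
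- *Paths with $2l+2$ vertices whose end edges are in $I$.* There are $\frac12(2l+2)!$ of them. They contribute $x^{l+1}y^l\,\emptyset\times a_l$, where $a_l=\frac12q_*\big((\tilde a\tilde b)^l\tilde a\big)$.
- *Paths with $2l+2$ vertices whose end edges are in $K$.* They contribute $x^ly^{l+1}\,b_l\times\emptyset$, where $b_l=\frac12q_*\big((\tilde b\tilde a)^l\tilde b\big)$.
- *Loops with $2l$ vertices*, $l\ge1$. There are $(2l-1)!$ of them. They contribute the number $\frac{(xy)^l}{2l}\big(\Delta_C\cdot(\tilde a\tilde b)^l\big)$, which is $-g(-xy)^l/l$ by (3.2.a).

The loops add up to $g\log(1+xy)$. We obtain the identity of cycles
$$F(y)\circ E(x)=(1+xy)^g\exp\sum_{l\ge0}(xy)^l\Big((\tilde a\tilde b)^l+x\,\emptyset\times a_l+y\,b_l\times\emptyset\Big).$$

The left-hand side has coefficients in $\Lambda$. Its components on $C^{(0)}\times C^{(2)}$ and $C^{(2)}\times C^{(0)}$ show that the same is true of $a_l$ and $b_l$. By (1.2) we may now pass to rational equivalence inside the exponential.

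By (3.2.a), the class of $(\tilde a\tilde b)^l$ is $(-1)^le$ for $l\ge1$. The class of $q^*a_l=(\tilde a\tilde b)^l\tilde a$ is $(-1)^l\tilde a$. Since $q^*$ is injective, $a_l=(-1)^la$ in $CH_1(C^{(2)})$. Likewise $b_l=(-1)^lb$.

Finally, taking the Pontryagin product of a correspondence with $\exp(x'\,\emptyset\times a)$ amounts to composing it on the left with $E(x')$. Taking its product with $\exp(y'\,b\times\emptyset)$ amounts to composing it on the right with $F(y')$. This gives the formula. ∎

Let $M=\bigoplus_nS^n(e)$; this is a finite sum by Proposition 2.1. Let $P_n$ be the projector onto $S^n(e)$, and put $\tau(t)=\sum t^{g-n}P_n$.

**Corollary 3.5.–** *The correspondences $E(x)$ and $F(y)$ commute with $\exp e$. The endomorphisms of $M$ which they induce are polynomial in $x$ and $y$, and satisfy*
$$\tau(t)E(x)\tau(t)^{-1}=E(t^{-2}x),\qquad \tau(t)F(y)\tau(t)^{-1}=F(t^2y),$$
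$$F(y)E(x)=E\Big(\frac x{1+xy}\Big)\,\tau(1+xy)\,F\Big(\frac y{1+xy}\Big).$$

*Proof:* Transposing Lemma 1.4 a) gives $q^*e^{(2)}_*a=(e\times e)_*\tilde a=e\tilde ae^\dagger=\tilde a$. Hence $e^{(2)}_*a=a$. By Lemma 1.4 a) and c), $\exp e$ commutes with $E(x)$. In the same way $\exp e^\dagger$ commutes with ${}^tF(y)$, so $\exp e$ commutes with $F(y)$.

The operator $E_i$ raises $n$ by $2i$, and $F_j$ lowers it by $2j$. This gives the polynomiality and the first two relations. The last one follows from Proposition 3.4, because $\exp(\Delta_C+he)\circ\exp e=\sum(1+h)^nP_n$ by Lemma 1.4 b). ∎

## 4. The action of SL₂ over Λ

If $\mathcal A$ is an associative $\Lambda$-algebra, we denote by $\mathcal A^*$ the $\Lambda$-group $R\mapsto(\mathcal A\otimes_\Lambda R)^*$. For $\mathcal A=\mathrm{Corr}(A)=CH(A\times A)$ we write it $\mathbf{Corr}^*(A)$. Put
$$L(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad D(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad U(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

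The following lemma is a form of Demazure's presentation of $\mathbf{SL}_2$ [D, §6]. We include the proof because $\mathcal A$ may have torsion.

**Lemma 4.1.–** *Let $E,F:\mathbf G_a\to\mathcal A^*$ and $\tau:\mathbf G_m\to\mathcal A^*$ be morphisms of $\Lambda$-groups satisfying the relations of Corollary 3.5, the last one in $\mathcal A[[x,y]]$. There is a morphism of $\Lambda$-groups $\psi:\mathbf{SL}_2\to\mathcal A^*$ which maps $L(x)$, $D(t)$, $U(y)$ to $E(x)$, $\tau(t)$, $F(y)$.*

*Proof:* The last relation holds in the subring $\mathcal A[x,y,(1+xy)^{-1}]$, and $L,D,U$ satisfy the same relations. Let $\Omega\subset\mathbf{SL}_2$ be the open set where the entry $s_{11}$ is invertible. Define $\psi$ on $\Omega$ by $\psi(L(x)D(t)U(y))=E(x)\tau(t)F(y)$. The relations give $\psi(ss')=\psi(s)\psi(s')$ whenever $s$, $s'$ and $ss'$ lie in $\Omega$.

The open sets $\Omega$ and $\Omega\,L(-1)$ cover $\mathbf{SL}_2$. On the second one put $\psi(s)=\psi(sL(1))E(-1)$. The two definitions agree on the intersection, so they define an element of $\mathcal A\otimes\mathcal O(\mathbf{SL}_2)$.

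The identity $\psi(ss')=\psi(s)\psi(s')$ holds in $\mathcal A\otimes\mathcal O(\mathbf{SL}_2\times\mathbf{SL}_2)$ after inverting $h=s_{11}s'_{11}(ss')_{11}$. This function is nonzero on each fibre over $\mathrm{Spec}\,\Lambda$, and these fibres are integral. So $\mathcal O/h\mathcal O$ is flat over $\Lambda$, and multiplication by $h$ is injective on $\mathcal A\otimes\mathcal O$. The identity therefore holds everywhere. ∎

**(4.2)** Let $\pi_i^{DM}\in\mathrm{Corr}(A)_{\mathbf Q}$ be the projectors of Deninger and Murre [DM]; they satisfy $\Gamma_n=\sum n^{2g-i}\pi_i^{DM}$. Let $\delta:A\times A\to A$ be the difference map, and $(X,Y,H)$ the standard basis of $\mathfrak{sl}_2$. Beauville's morphism $\varphi$ [B, §3] has differential
$$d\varphi(X)=\Delta_*\theta,\qquad d\varphi(Y)=\delta^*c,\qquad d\varphi(H)=\sum(i-g)\pi_i^{DM}.$$
Thus $Y$ acts by Pontryagin product with $c$. The element $w$ acts by the Fourier transform.

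For a morphism of $\Lambda$-groups $\psi:\mathbf{SL}_2\to\mathbf{Corr}^*(A)$, we denote by $\psi_{\mathbf Q}$ the morphism obtained by extending scalars to $\mathbf Q$.

**Theorem 4.3.–** *Let $(A,\theta)$ be a polarized abelian variety over $k$, and $\Lambda$ a subring of $\mathbf Q$.*

a) *There is a morphism of $\Lambda$-groups $\psi:\mathbf{SL}_2\to\mathbf{Corr}^*(A)$ with $\psi_{\mathbf Q}=\varphi$ if and only if $c$ lies in the image of $CH_1(A)\to CH_1(A)_{\mathbf Q}$.*

b) *The following conditions are equivalent:*

(i) *$c$ is numerically equivalent to a cycle with coefficients in $\Lambda$;*

(ii) *there is a morphism of $\Lambda$-groups $\psi:\mathbf{SL}_2\to\mathbf{Corr}^*(A)$ with $\psi_{\mathbf Q}=\gamma\varphi\gamma^{-1}$, for some invertible $\gamma\in\mathrm{Corr}(A)_{\mathbf Q}$ homologically equivalent to the identity;*

(iii) *there is a morphism of $\Lambda$-groups $\psi:\mathbf{SL}_2\to\mathbf{Corr}^*(A)$ such that $\psi_{\mathbf Q}$ and $\varphi$ agree modulo numerical equivalence.*

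*Proof:* Given $\psi$, consider the $1$-dimensional component of $d\psi(Y)_*[0]$. It gives the "only if" part of a), and the implication (iii) ⇒ (i). The implication (ii) ⇒ (iii) is clear.

Assume (i), and use the notation of section 3. Corollary 3.5 and Lemma 4.1 give an action of $\mathbf{SL}_2$ on $M$. Choose $\iota\in CH_1(C\times A)$ with $\iota\circ e=\iota$ and $\mathrm{alb}\,\iota=u$, for instance $\iota=\Gamma_f\circ e$. By Proposition 2.3, $\exp\iota:M\to A$ is an isomorphism. Transporting the action, we get a morphism $\psi_\iota:\mathbf{SL}_2\to\mathbf{Corr}^*(A)$.

*Claim: if $\Lambda=\mathbf Q$ and $\Gamma_n\circ\iota=n\iota$ for all $n$, then $\psi_\iota=\varphi$.*

We have $\Gamma_n\circ\iota^{(i)}=n^i\iota^{(i)}$, so $P_i$ is transported to $\pi_{2g-i}^{DM}$. Hence $d\psi_\iota(H)=d\varphi(H)$.

By Lemma 1.4 a), $d\psi_\iota(Y)$ is the Pontryagin product with
$$c'=\iota^{(2)}_*a=\tfrac12\,\mu_*(\iota\times\iota)_*\tilde a .$$
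Now $\tilde a=e\nu e^\dagger=(e\times e)_*\nu$, and $\iota=\iota\circ e$ is homologous to $\Gamma_f\circ\varepsilon$. So $c'$ is numerically equivalent to
$$\tfrac12\,\mu_*(f\times f)_*\sum n_j\varepsilon_j=\sum n_j\big(\tfrac12\,2_*f_*[C_j]-f_*[C_j]\big),$$
hence to $z$, hence to $c$. Moreover $n_*c'=n^2c'$ and $n_*c=n^2c$. The Fourier transform of $c'-c$ is therefore a symmetric divisor class which is numerically trivial, so it is zero. Thus $c'=c$, and $d\psi_\iota(Y)=d\varphi(Y)$.

The difference $d\psi_\iota(X)-d\varphi(X)$ has weight $2$ and is killed by $Y$, for the action of $\mathbf{SL}_2$ on $\mathrm{Corr}(A)_{\mathbf Q}$ by conjugation through $\varphi$. This representation is a sum of finite-dimensional ones, so the difference is zero. The claim follows.

The class $\iota_0=\pi_{2g-1}^{DM}\circ\Gamma_f\circ e$ satisfies the hypothesis of the claim. For any $\iota$ we therefore have $(\psi_\iota)_{\mathbf Q}=\gamma\varphi\gamma^{-1}$, with $\gamma=\exp\iota\circ(\exp\iota_0)^{-1}$. Since $\iota$ and $\iota_0$ are homologous (1.5), $\gamma$ is homologous to the identity. This proves (ii).

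Finally, suppose that $c$ is the image of $z\in CH_1(A)$. We use this cycle in (3.1), and take
$$\iota=(\wp\cdot p_2^*z)\circ\Gamma_f\circ e. \tag{4.3.a}$$
The correspondence $\wp\cdot p_2^*z$ sends a point $x$ to $(\Theta_x-\Theta)\cdot z$, whose sum is $u\nu u^\dagger(x)=x$. So $\mathrm{alb}\,\iota=u$. Over $\mathbf Q$ we have ${}^t\Gamma_n\circ\iota=n^{2g-1}\iota$, hence $\Gamma_n\circ\iota=n\iota$. The claim gives $(\psi_\iota)_{\mathbf Q}=\varphi$. ∎

**Corollary 4.4.–** *The morphism $\varphi$ always lifts over $\mathbf Z[1/d(g-1)!]$. If $A$ is a product of Jacobians, for instance a principally polarized abelian variety of dimension $\le3$, a conjugate of $\varphi$ lifts over $\mathbf Z$.* ∎

**Corollary 4.5.–** *For the Jacobian of a complex curve $C$ with a map of degree $m\ge2$ to $\mathbf P^1$, the morphism $\varphi$ lifts over $\mathbf Z[1/(m-1)!]$. In particular it lifts over $\mathbf Z$ if $C$ is hyperelliptic.*

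*Proof:* Write $[C]=\sum_sC_{(s)}$ with $n_*C_{(s)}=n^{s+2}C_{(s)}$, so that $C_{(0)}=c$. By [CG], $C_{(s)}$ is algebraically trivial for $s\ge m-1$. Inverting a Vandermonde matrix, we see that $c$ is algebraically equivalent to a combination of the $n_*[C]$, $1\le n\le m-1$, with coefficients in $\mathbf Z[1/(m-1)!]$. Since algebraically trivial integral cycles form a divisible group, the condition of Theorem 4.3 a) holds. ∎

**(4.6)** Let $A$ be a very general complex principally polarized abelian variety. By [EGS] and [ES, Theorem 1.1], condition (i) forces every prime $\le g/2$ to be invertible in $\Lambda$. The values recalled in [ES, §1] show that the smallest ring satisfying (i)–(iii) is $\mathbf Z[1/2]$ for $g=4,5$ and $\mathbf Z[1/6]$ for $g=6$. For larger $g$, the theorem reduces the determination of this ring to that of the algebraic multiples of the minimal class, a problem which we do not solve.

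## 5. Application to Lefschetz type results

**(5.1)** Assume condition (i), and let $\psi=\psi_\iota$. We transport the projectors $P_n$ to $A$ and put $\pi_i=P_{2g-i}$. Since $w$ inverts the torus, $\psi(w)$ exchanges $P_n$ and $P_{2g-n}$. In particular $P_n=0$ for $n>2g$.

When $E_i$ or $F_i$ changes $n$ by $\pm2i$, it changes the dimension of cycles by $\pm i$. Since $w=U(-1)L(1)U(-1)$, the correspondence $\psi(w)$ gives isomorphisms
$$P_n\,CH_r(T\times A)\xrightarrow{\ \sim\ }P_{2g-n}\,CH_{r+g-n}(T\times A). \tag{5.1.a}$$
Put $CH^p_s(A)=\pi_{2p-s}CH^p(A)$. We have proved:

**Corollary 5.2.–** *Under condition* (i), *the projectors $\pi_0,\dots,\pi_{2g}$ form a Chow–Künneth decomposition with coefficients in $\Lambda$. The correspondence $\psi(w)$ has square $\sum(-1)^{g-i}\pi_i$, and induces isomorphisms $CH^p_s(A)\to CH^{g-p+s}_s(A)$. For Jacobians this holds with $\Lambda=\mathbf Z$.* ∎

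In Theorem 4.3 a), the formulas (4.2) hold for $\psi$ modulo torsion. Inverting $g(g+1)$ as well makes them exact. We then recover the operators of [HM], with $(g+1)!$ in place of $(2g+1)!$.

**Proposition 5.3.–** *Assume that $d\,(g+1)!$ is invertible in $\Lambda$, and view $c=\theta^{g-1}/d(g-1)!$ as an element of $CH_1(A)$. Define $\iota$ by* (4.3.a) *with $z=c$. Then, in $\mathrm{Corr}(A)$,*
$$d\psi(X)=\Delta_*\theta,\qquad d\psi(Y)=\delta^*c,\qquad {}^t\Gamma_n=\sum n^i\pi_i\quad(n\in\mathbf Z).$$

*Proof:* We may localize, and assume that $\Lambda=\mathbf Z_{(\ell)}$ for a prime $\ell>g+1$. We write $X,Y,H$ for their images under $d\psi$.

We have ${}^t\Gamma_n\circ\iota=n^{2g-1}\iota$ exactly. For $n$ prime to $\ell$ this gives $\Gamma_n\circ\iota=n\iota$, hence $\Gamma_n=\sum n^iP_i$. Say that $y\in CH_r(T\times A)$ has *weight* $j$ if $n_*y=n^jy$ for all such $n$. By (5.1.a),

$(*)$ *if $y$ has weight $j$, then $P_iy=0$ unless $i\equiv j\pmod{\ell-1}$ and $i\le g+r$.*

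We apply this four times.

1. For any $n\in\mathbf Z$, the class $\Gamma_n\circ\iota-n\iota$ is torsion and has weight $1$. By $(*)$ it is fixed by $P_1$, so it lies in a subgroup of $\mathrm{End}(J)\otimes\Lambda$ and vanishes. Hence $\Gamma_n=\sum n^iP_i$ for all $n$.

2. The class $\iota^{(2)}_*a-c$ is torsion and has weight $2$. Since $P_0CH_1(A)=0$, it lies in $P_2CH_1(A)$. This group embeds in $\mathrm{End}(J)\otimes\Lambda$ by $q^*$. Hence the class vanishes, and $Y=\delta^*c$.

3. The $0$-cycle $\theta\cdot c$ has weight $0$, so it is fixed by $P_0$ and equals $g[0]$. Since $\wp\cdot p_2^*[0]=0$, we get $\Delta_*\theta\circ\iota=0$.

4. The class $y=\mu_*(\wp\cdot(\iota\times\iota))\in CH_1(C\times C\times A)$ has weight $0$. So $y=P_0y+P_{g+1}y$, and the second term is torsion. By (5.1.a) this term corresponds to a $0$-cycle on $C\times C\times C^{(g-1)}$ fixed by $\varepsilon\times\varepsilon\times1$. Such a cycle lies in the Albanese kernel, which is torsion-free [R], [Mi]. Therefore $y=P_0y=(\iota\times\iota)^*\wp\times[0]=-\tilde b\times[0]$, the last equality by (1.5).

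Put $\iota_n=\exp\iota\circ q_n=\mu\circ\iota^{\times n}$. For a pair $K\subset\{1,\dots,n\}$, let $\beta_K$ be the correspondence from $C^n$ to $C^{n-2}$ which multiplies by $\tilde b_K$ and forgets the two coordinates in $K$. On $A^n$ the theorem of the cube gives $\mu^*\theta=\sum p_i^*\theta-\sum_{i<j}p_{ij}^*\wp$. With 3 and 4, this yields
$$\Delta_*\theta\circ\iota_n=\sum_K\iota_{n-2}\circ\beta_K .$$
By (3.4.a), we have the identity of cycles $F_1\circ q_n=\sum_Kq_{n-2}\circ\beta_K$. Hence $X\circ\iota_n=\Delta_*\theta\circ\iota_n$.

Consider the sum of the images of the $\iota_n$ in $CH(T\times A)$. It contains the image of $P_n$ for $n\le g$, because $n!$ is invertible. It is stable under $X$ by the formula above, and under $Y$ because $a=\frac12q_*\tilde a$. On $M$ the operators $E_i,F_i$ vanish for $i>g$, and equal $Y^i/i!$, $X^i/i!$ for $i\le g$. So this sum is stable under $\psi(w)$, and by (5.1.a) it is all of $CH(T\times A)$. Thus $X=\Delta_*\theta$.

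Now $X$ and $Y$ are their own transposes, so ${}^tH=-H$. Let $n$ be a primitive root modulo $\ell$. Using ${}^t\Gamma_n=n^{2g}\Gamma_n^{-1}$, we get
$$H=\sum(g-i)P_i=\sum(j-g)\,{}^tP_j,\qquad {}^t\Gamma_n=\sum n^{2g-i}P_i=\sum n^j\,{}^tP_j .$$
So $P_i\circ{}^tP_j$ is killed by $2g-i-j$ and by $n^{2g-i}-n^j$. Since $2g<\ell(\ell-1)$, one of these numbers is a unit unless $i+j=2g$. Hence ${}^tP_j=P_{2g-j}=\pi_j$. The last formula follows by transposing 1. ∎

**Corollary 5.4.–** *If $d\,(g+1)!$ is invertible in $\Lambda$ and $r=g-2p+s\ge0$, multiplication by $\theta^r$ is an isomorphism $CH^p_s(A)\to CH^{g-p+s}_s(A)$.*

*Proof:* Filter the source by the kernels of the $Y^{j+1}$, for $r+2j\le g$. By the relations of $\mathfrak{sl}_2$, the operator $Y^rX^r$ acts on the $j$-th quotient by the unit $((r+j)!/j!)^2$. So it is bijective. The same argument applies to $X^rY^r$ on the target. ∎

## 6. Very general Jacobians

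We now take $k=\mathbf C$ and $\Lambda=\mathbf Z$, and show that the criteria a) and b) of Theorem 4.3 are different.

**Theorem 6.1.–** *Let $A$ be the Jacobian of a very general curve of genus $g\ge3$. No odd multiple of $c$ lies in the image of $CH_1(A)\to CH_1(A)_{\mathbf Q}$. Consequently $\varphi$ lifts over no subring of $\mathbf Q$ in which $2$ is not invertible.*

The Fourier transform of $\theta$ is $\pm c$, so this transform does not preserve $CH(A)/\text{torsion}$. For $g=3$ the theorem says that $\theta^2$ is not divisible by $2$, so the Chow ring has no divided powers. For $g=3,4$, Corollary 4.5 shows that $\mathbf Z[1/2]$ is exactly the smallest ring over which $\varphi$ lifts. We do not know whether the odd primes in that corollary are needed.

The strategy of the proof, namely Galois descent after bounding the torsion by the coniveau, comes from Bloch and Esnault [BE] and Totaro [T]. The obstruction is akin to the denominator $2$ in Morita's extension of the Johnson homomorphism [Mo].

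**(6.2)** If an odd multiple of $c$ is integral for the very general curve, the same holds by specialization for every curve of compact type. We can then specialize to a curve with a very general component of genus $3$, and project onto the Jacobian of that component. So we may assume $g=3$.

Let $V=H^1(A,\mathbf Z)$, with symplectic basis $(x_i,y_i)$. Put $V_i=\langle x_i,y_i\rangle$ and $\theta_i=x_iy_i$, so that $\theta=\sum\theta_i$ in cohomology. The monodromy group of the family of smooth plane quartics is $\mathrm{Sp}(V)$. Under its subgroup $G_0=SL_2(\mathbf Z)^3$ we have
$$Q:=\wedge^3V/\theta V=(V_1\otimes V_2\otimes V_3)\oplus\theta_2V_1\oplus\theta_1V_2\oplus\theta_1V_3. \tag{6.2.a}$$
Let $\xi\in\mathrm{Sp}(V)$ be given by $x_1\mapsto x_1+x_2$ and $y_2\mapsto y_2-y_1$, the other basis vectors being fixed.

**Lemma 6.3.–** *The Abel–Jacobi invariant of a torsion element of $CH^2(A)$ has zero image in $Q\otimes\mathbf Q_2/\mathbf Z_2$.*

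*Proof:* Let $N\subset H^3(A,\mathbf Z/2)$ and $N_\infty\subset H^3(A,\mathbf Q_2/\mathbf Z_2)$ be the kernels of restriction to the generic point. Since $A$ is very general, $N$ is stable under $\mathrm{Sp}(V)$. It contains $\theta V\otimes\mathbf Z/2$.

It does not contain $x_1x_2x_3$; this is an argument of Gabber [G]. By specialization it suffices to check this on $\mathcal E_t^3$, where $\mathcal E_t$ is the curve $y^2=x(x-1)(x-t)$ with $t$ transcendental, and $x_i$ is the square class of the function $x$ on the $i$-th factor. Specialize further to $t=0$, where $x=1+z^2$ with $z=y/x$. The class becomes the symbol $(1+z_1^2,1+z_2^2,1+z_3^2)$ over $\mathbf C(z_1,z_2,z_3)$, which has a nonzero triple residue.

Modulo $2$, the four summands of (6.2.a) are pairwise non-isomorphic simple $G_0$-modules. So the image of $N$ is the sum of some of them, and does not contain the first. If it contained another one, then after permuting the indices $N$ would contain $x_3\theta_1$. It would then contain $(\xi-1)(x_3\theta_1)=x_3x_2y_1$, which lies in the first summand. Thus $N=\theta V\otimes\mathbf Z/2$.

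By the Merkurjev–Suslin theorem [MS], the group $H^2(\mathbf C(A),\mathbf Q_2/\mathbf Z_2)$ is divisible. Hence the $2$-torsion subgroup of $N_\infty$ is $N$. Since $N_\infty$ contains the divisible group $\theta V\otimes\mathbf Q_2/\mathbf Z_2$, which has the same $2$-torsion, the two are equal.

Finally, let $Z$ be a cycle such that $nZ$ is a sum of divisors of functions on surfaces $D_i$. The inverse images of $[0,\infty]$ form a $3$-cycle modulo $n$ supported on $\bigcup D_i$. Up to sign, its class in $H^3(A,\frac1n\mathbf Z/\mathbf Z)$ is the Abel–Jacobi invariant of $Z$. So the $2$-primary part of this invariant lies in $N_\infty$. ∎

**(6.4)** We use the graded-commutative ring $\hat H^*(A)$ of differential characters [CS], which depends only on the underlying real torus. We need the following standard facts.

- The characters with zero curvature form an ideal $H^{*-1}(A,\mathbf R/\mathbf Z)$. The product of such a character with any other is its cup product with the integral class of the latter.
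- The group $\hat H^1(A)$ consists of the smooth maps $A\to\mathbf R/\mathbf Z$, so it contains $V=\mathrm{Hom}(A,\mathbf R/\mathbf Z)$. For $x\in V$, the square $x^2$ is the class $\frac12x\in H^1(A,\mathbf R/\mathbf Z)$.
- A cycle $Z$ of codimension $2$ has a class $\hat Z\in\hat H^4(A)$ with translation-invariant curvature [H], [GS]. It is obtained by integrating over $3$-cycles the coexact current $\chi$ such that $d\chi+\delta_Z$ is harmonic. It depends only on the rational equivalence class of $Z$, varies continuously in families, and is compatible with $(-1)^*$. For $Z$ homologous to zero it is the Abel–Jacobi invariant, in $H^3(A,\mathbf R/\mathbf Z)$.

Let $\hat\theta_i$ be the product $x_iy_i$ in $\hat H^2(A)$, and put $\omega=\sum_{i<j}\hat\theta_i\hat\theta_j$. This character has integral class $\theta^2/2$, and its curvature is invariant. We compute how it moves under $G_0$ and $\xi$.

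An element of $SL(V_1)$ changes $\hat\theta_1$ by $\frac12v$ for some $v\in V_1$. It therefore changes $\omega$ by $\frac12v(\theta_2+\theta_3)=\frac12v\theta$. Hence
$$(s-1)\,\omega\in\theta V\otimes\mathbf Q/\mathbf Z\qquad\text{for } s\in G_0. \tag{6.4.a}$$

Put $\eta=x_2y_1\in\hat H^2(A)$. Then $\xi$ maps $\hat\theta_1$ to $\hat\theta_1+\eta$ and $\hat\theta_2$ to $\hat\theta_2-\eta$. The rules above give $\eta^2=0$, $\eta\hat\theta_1=\frac12x_2\theta_1$ and $\eta\hat\theta_2=\frac12y_1\theta_2$. Therefore
$$(\xi-1)\,\omega=\tfrac12(x_2\theta_1+y_1\theta_2), \tag{6.4.b}$$
which has order $2$ in $Q\otimes\mathbf Q_2/\mathbf Z_2$.

*Proof of Theorem 6.1:* Suppose that $mc$ is integral, with $m$ odd. We spread out a cycle representing it. This gives a Zariski open subset $B$ of the space of smooth quartics, a connected finite étale cover $B'\to B$, and a family of cycles $Z_b$ ($b\in B'$) on the Jacobians, each having class $mc$ in the rational Chow group.

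Trivialize locally the family of real tori, and put $t_b=\hat Z_b-m\omega\in H^3(A,\mathbf R/\mathbf Z)$. The involution $(-1)^*$ fixes $\omega$, fixes $Z_b$ up to torsion, and acts as $-1$ on $H^3(A,\mathbf R/\mathbf Z)$. So $t_b$ is torsion. Being continuous in $b$, it is locally constant.

Fix $b$ above a very general point of $B$, and let $s\in\mathrm{Sp}(V)$. Then $s$ is the monodromy of a loop in $B$, which lifts to a path from $b$ to some point $b'$. By local constancy, $\hat Z_{b'}=s\,\hat Z_b$. The cycles $Z_b$ and $Z_{b'}$ lie on the same Jacobian and differ by a torsion class. Lemma 6.3 gives
$$m\,(s-1)\,\omega+(s-1)\,t_b=0\qquad\text{in } Q\otimes\mathbf Q_2/\mathbf Z_2 .$$

By (6.4.a), the image of $t_b$ is invariant under $G_0$. If $s\in SL(V_i)$ has order $3$, then $s-1$ is invertible on $V_i\otimes\mathbf Z_2$. So (6.2.a) shows that this image is zero. Taking $s=\xi$, we get $m(\xi-1)\omega=0$, which contradicts (6.4.b). ∎

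## REFERENCES

[B] A. Beauville: *The action of SL₂ on abelian varieties.* arXiv:0805.1541.

[BE] S. Bloch, H. Esnault: *The coniveau filtration and non-divisibility for algebraic cycles.* Math. Ann. **304** (1996).

[BG] T. Beckmann, O. de Gaay Fortman: *Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties.* Compositio Math. **159** (2023).

[CG] E. Colombo, B. van Geemen: *Note on curves in a Jacobian.* Compositio Math. **88** (1993).

[CS] J. Cheeger, J. Simons: *Differential characters and geometric invariants.* LNM **1167**, Springer, 1985.

[D] M. Demazure: *Groupes réductifs de rang semi-simple 1.* SGA 3, Exposé XX. LNM **153**, Springer, 1970.

[DM] C. Deninger, J. Murre: *Motivic decomposition of abelian schemes and the Fourier transform.* J. Reine Angew. Math. **422** (1991).

[EGS] P. Engel, O. de Gaay Fortman, S. Schreieder: *Matroids and the integral Hodge conjecture for abelian varieties.* arXiv:2507.15704.

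[ES] P. Engel, S. Schreieder: *On the degree of subvarieties on abelian varieties.* arXiv:2606.31894.

[F] W. Fulton: *Intersection theory.* Springer, 1984.

[G] O. Gabber: Appendix to J.-L. Colliot-Thélène, *Exposant et indice d'algèbres simples centrales non ramifiées.* Enseign. Math. **48** (2002).

[GS] H. Gillet, C. Soulé: *Arithmetic Chow groups and differential characters.* Algebraic K-theory: connections with geometry and topology, Kluwer, 1989.

[H] B. Harris: *Differential characters and the Abel–Jacobi map.* Same volume.

[HM] J. Hasan, H. Hassan, M. Lin, M. Manivel, L. McBeath, B. Moonen: *Integral aspects of Fourier duality for abelian varieties.* arXiv:2407.06184.

[K] K. Künnemann: *A Lefschetz decomposition for Chow motives of abelian schemes.* Invent. Math. **113** (1993).

[Ka] B. Kahn: *Divided powers on abelian varieties.* arXiv:2602.11135.

[Md] D. Mumford: *Abelian varieties.* Oxford University Press, 1970.

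[Mi] J. Milne: *Zero cycles on algebraic varieties in nonzero characteristic: Rojtman's theorem.* Compositio Math. **47** (1982).

[Mo] S. Morita: *The extension of Johnson's homomorphism from the Torelli group to the mapping class group.* Invent. Math. **111** (1993).

[MP1] B. Moonen, A. Polishchuk: *Divided powers in Chow rings and integral Fourier transforms.* Adv. Math. **224** (2010).

[MP2] B. Moonen, A. Polishchuk: *Algebraic cycles on the relative symmetric powers and on the relative Jacobian of a family of curves, II.* arXiv:0805.3621.

[MS] A. Merkurjev, A. Suslin: *K-cohomology of Severi–Brauer varieties and the norm residue homomorphism.* Izv. Akad. Nauk SSSR **46** (1982).

[MVW] C. Mazza, V. Voevodsky, C. Weibel: *Lecture notes on motivic cohomology.* AMS, 2006.

[P1] A. Polishchuk: *Analogue of Weil representation for abelian schemes.* arXiv:alg-geom/9712021.

[P2] A. Polishchuk: *Algebraic cycles on the relative symmetric powers and on the relative Jacobian of a family of curves, I.* arXiv:0704.2848.

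[R] A. Rojtman: *The torsion of the group of 0-cycles modulo rational equivalence.* Ann. of Math. **111** (1980).

[T] B. Totaro: *Complex varieties with infinite Chow groups modulo 2.* Ann. of Math. **183** (2016).

[V] C. Voisin: *Cycle classes on abelian varieties and the geometry of the Abel–Jacobi map.* arXiv:2212.03046.
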